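\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Exact containments for points over finite fields]{Exact containments for the ideal
of all but one of the $\Fq$-points in $\pr N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of all but one of the $\Fq$-points of $\pr N$.
Harbourne and Seceleanu found three families of triples $(N,q,r)$ for which
$I^{(Nr-N+1)}\not\subseteq I^r$. We find all such triples: the containment fails if and only if
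$q$ has a divisor strictly between $Nr-\min\{N,r\}$ and $Nr$.
We also determine all pairs $(m,r)$ with $I^{(m)}\subseteq I^r$ when $N\leq 3$.
For larger $N$ and $q\geq 2N-4$ we do so for all $m$ outside $N-1$ residue classes modulo $q^2$.
\end{abstract}


\maketitle

\section{Introduction}

Let $K$ be a field, let $N\geq2$, and let $M=(x_0,\ldots,x_N)$ be the irrelevant ideal of
$R=K[x_0,\ldots,x_N]$. Write $I(Q)$ for the ideal of a point $Q\in\pr N$.
The ideal $I=\bigcap_Q I(Q)$ of a finite set of points has symbolic powers
$I^{(m)}=\bigcap_Q I(Q)^m$, and the containment problem asks for the pairs $(m,r)$
with $I^{(m)}\subseteq I^r$.

One always has $I^{(Nr)}\subseteq I^r$ \cite{ELS,HoHu}. Harbourne \cite{Primer} conjectured the
stronger containment
\begin{equation}\label{Harb}
I^{(Nr-N+1)}\subseteq I^r,
\end{equation}
and Harbourne and Huneke \cite{HaHu} proposed the further refinement
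$I^{(Nr-N+1)}\subseteq M^{(r-1)(N-1)}I^r$.
For fixed $I$ and large $r$, \eqref{Harb} has recently been proved in \cite{BHM}.
For small $r$ it can fail, as was first shown in \cite{DST} with $N=r=2$.

This paper concerns the ideal $I$ of all but one of the $\Fq$-points of $\pr N$, where
$\Fq\subseteq K$ has characteristic $p$. Extending the case $N=r=2$, $q=3$ of \cite{BCH},
Harbourne and Seceleanu \cite[Proposition 3.2, Theorems 4.9 and 4.10]{HS} proved that
\eqref{Harb} fails for this ideal in three situations:
\begin{enumerate}
\item[(A)] $N=2$ and $q=2r-1$;
\item[(B)] $r=2$ and $q=p=2N-1$;
\item[(C)] $q=p=Nr-N+1$ and $p>(N-1)^2$.
\end{enumerate}
The resurgence of $I$ was later computed by Dumnicki, Harbourne, Nagel, Seceleanu, Szemberg and
Tutaj-Gasi\'nska \cite[Theorem 3.2]{DHNSST}: one has $I^{(m)}\subseteq I^r$ whenever
$m/r>(N(q-1)+1)/q$, and this constant cannot be lowered.
That gives \eqref{Harb} for $r>q$, but it does not decide any individual
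containment below the threshold.

We give a necessary and sufficient condition, valid for all $N$, $q$ and $r$
(Theorem \ref{main}):
\[
I^{(Nr-N+1)}\not\subseteq I^r
\iff
Nr-\min\{N,r\}<q'<Nr\ \text{ for some divisor $q'$ of $q$.}
\]
We also show that $I^{(Nr-N+2)}\subseteq I^r$ always holds. The condition is symmetric in $N$ and $r$.
It contains (A), (B) and (C), and it produces further failures in every positive characteristic,
including characteristic 2.

Our methods reach well beyond \eqref{Harb}. They solve the whole containment problem for $I$ in
$\pr2$ and $\pr3$ (Corollary \ref{lowdim}). In the plane, for instance,
\[
I^{(m)}\subseteq I^r\iff (m+1)q-\gcd(m,q)\geq r(2q-1).
\]
For $N\geq4$ our solution is not complete. We reduce the problem to the computation of
one integer $d(m)$ for each $m$, and we compute $d(m)$ when $m\leq q$, when
$p\nmid\binom{m+N-2}{N-1}$, and, if $q\geq 2N-4$, for all $m$ outside $N-1$ residue classes
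modulo $q^2$. We leave open the question of a formula for all $m$.

Section \ref{degsect} is devoted to $d(m)$. Section \ref{contsect} shows that $d(m)$ governs
every containment $I^{(m)}\subseteq M^aI^r$. Section \ref{classsect} classifies
the failures of \eqref{Harb}.

\subsection{More details}
From now on $K$ contains $\Fq$ and has characteristic $p$, the excluded point is
$P=[1:0:\cdots:0]$, the set of the other $\Fq$-points of $\pr N$ is $X$, and $I$ is the ideal of $X$.
Put
\[
D=N(q-1)+1,\qquad
d(m)=\min\{\deg F: F\in I^{(m)}\text{ a form with }F(P)\neq0\}.
\]
Note that $D\geq q+1$. The strategy of \cite{HS} is to show that $d(1)=D$, so that $d(m)<rD$ forces
$I^{(m)}\not\subseteq I^r$, and then to exhibit forms of low degree for special $m$.
We prove that there is no other obstruction:
$I^{(m)}\subseteq M^aI^r$ if and only if $d(m)\geq rD+a$ (Theorem \ref{criterion}).

To describe $d(m)$, let $h$ be the remainder of $m-1$ on division by $q$ and set
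\[
\kappa(m)=\min\Big\{k\geq N-1:\ p\nmid\binom{h+k}{k}\Big\}.
\]
We show that $d(m)\leq(m+N-1)q-\kappa(m)$ for all $m$, with equality in the cases listed above.

The forms are built in two steps. The first extracts a Frobenius component of a form of very high
multiplicity. It rests on the pigeonhole argument of \cite{HoHu}, and such components are also the
main tool in \cite{HaSi}. The auxiliary product of determinants that we use imitates the
products of minors in \cite{Kn}. The second step applies a dehomogenized Steenrod operation.

The lower bound comes from a summation formula of Euler--Jacobi type. Products of $\Fq$-linear forms
that lie in $I^{(m)}$ and do not vanish at $P$ are dual to $m$-fold affine blocking multisets.
For blocking sets, lower bounds of the same shape are due to Bruen \cite{Br},
Blokhuis \cite{Bl} and Ball \cite{Ba1,Ba2}. In particular, conditions on binomial coefficients modulo $p$
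and the number $(m+1)q-\gcd(m,q)$ already occur in Ball's work.
Related affine problems, with no conditions at infinity, are treated in \cite{BS,Me}.

We will often use Lucas' theorem: if $q'$ is a power of $p$ and $0\leq a_0,b_0<q'$, then
$\binom{a_1q'+a_0}{b_1q'+b_0}\equiv\binom{a_1}{b_1}\binom{a_0}{b_0}\pmod p$.
For $0\leq b<q'$, the residue of $\binom ab$ depends only on $a$ modulo $q'$, even if $a$ is negative.
Since $\binom{h+k}{k}\equiv1$ when $q\mid k$, we have
\begin{equation}\label{kapparange}
0\leq\kappa(m)-(N-1)\leq q-1.
\end{equation}
We also record the identity
\begin{equation}\label{ident}
(m-1)q+D=(m+N-1)q-(N-1).
\end{equation}
Finally, let
\[
\Pi=\prod_{a\in\Fq^N}(x_0+a_1x_1+\cdots+a_Nx_N).
\]
This form is monic of degree $q^N$ in $x_0$, and it has order $q^{N-1}$ at each point of $X$.

\section{Forms not vanishing at the excluded point}\label{degsect}

We start with three lemmas. The inequality $\deg F\geq mq$ in the first is from
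\cite{DHNSST}; we need to know in addition what happens in case of equality.

\begin{lem}\label{initial}
Every nonzero form $F\in I^{(m)}$ has degree at least $mq$. If $\deg F=mq$, then $F(P)\neq0$.
\end{lem}

\begin{proof}
We use induction on $N$, allowing $N=1$. The forms $u_i=x_i^q-x_N^{q-1}x_i$, $0\leq i<N$, generate
the ideal of the $\Fq$-points with $x_N\neq0$, all of which lie in $X$.
This ideal is a complete intersection, so its symbolic and ordinary powers agree, and
$F\in(u_0,\ldots,u_{N-1})^m$. Hence $\deg F\geq mq$.

Suppose $\deg F=mq$. Then $F=\Phi(u_0,\ldots,u_{N-1})$ for a form $\Phi(y_0,\ldots,y_{N-1})$ of degree $m$, and
$F(P)=\Phi(1,0,\ldots,0)$. This settles the case $N=1$. For $N\geq2$ we claim that
\[
\ord_{[v:0]}F=q\cdot\ord_{[v]}\Phi\qquad\text{for all }0\neq v\in\Fq^N.
\]
An $\Fq$-linear change of $x_0,\ldots,x_{N-1}$ acts in the same way on the $u_i$,
so it is enough to check this for $v=(1,0,\ldots,0)$.
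Write $\Phi=\sum_jy_0^{m-j}\Phi_j(y_1,\ldots,y_{N-1})$. If $\Phi_j\neq0$, then
$\Phi_j(u_1,\ldots,u_{N-1})$ is a nonzero form of degree $qj$ in $x_1,\ldots,x_N$. Since
$u_0$ does not vanish at $[v:0]$, the claim follows.

Thus $\Phi$ has order at least $m'=\lceil m/q\rceil$ at each $\Fq$-point of $\pr{N-1}$ other than
$[1:0:\cdots:0]$, and its degree is at most $m'q$. By induction $\Phi(1,0,\ldots,0)\neq0$.
\end{proof}

Next we express $d(m)$ in affine terms. Let $S=K[x_1,\ldots,x_N]$. Call $f\in S$
\emph{$m$-admissible} if $f(0)\neq0$ and $f$ has order at least $m$ at each nonzero point of $\Fq^N$.
With $t$ a new variable, put
\[
\nu(f)=\max_{0\neq v\in\Fq^N}\deg_tf(x+tv).
\]

\begin{lem}\label{affine}
We have $d(m)=m+\min\{\nu(f): f\text{ is $m$-admissible}\}$.
\end{lem}

\begin{proof}
If $G$ is a nonzero form in any number of variables and $v$ is a nonzero vector, then
\begin{equation}\label{direction}
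\deg_tG(x+tv)=\deg G-\ord_vG,
\end{equation}
as one sees by making $v$ a coordinate vector. In particular, if $F\in R$ is a nonzero form of degree $d$
and $f=F(1,x_1,\ldots,x_N)$, then $F$ has order at least $m$ at all $\Fq$-points of the hyperplane
$x_0=0$ if and only if $\nu(f)\leq d-m$. This proves the inequality $\geq$.

Conversely, let $f$ be $m$-admissible and put $d=m+\nu(f)$. Each homogeneous component $f_k$ of $f$
satisfies $\nu(f_k)\leq\nu(f)$, because $f_k(x+tv)$ is a homogeneous component of $f(x+tv)$.
By \eqref{direction}, the components of degree greater than $d$ have order at least $m$ at every nonzero
point of $\Fq^N$. Deleting them leaves an $m$-admissible polynomial and does not increase $\nu$.
The homogenization of this polynomial in degree $d$ lies in $I^{(m)}$ and does not vanish at $P$.
\end{proof}

\begin{lem}\label{frob}
For every $m\geq1$ we have $d(m)\leq(m-1)q+D$.
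\end{lem}

\begin{proof}
It suffices to construct a suitable form over $K=\Fq$.
Put $[l]=(q^l-1)/(q-1)$. Recall that the Moore determinant
$\Delta(y_1,\ldots,y_l)=\det(y_j^{q^{i-1}})_{1\leq i,j\leq l}$ is, up to a nonzero scalar, the product of
the $[l]$ pairwise nonproportional $\Fq$-linear forms in $y_1,\ldots,y_l$.
At least $[l-1]$ of these vanish at any given $\Fq$-point. Set $E=q^N$ and
\[
H=\Big(\prod_{l=1}^N\Delta(x_1,\ldots,x_l)\prod_{l=1}^{N-1}\Delta(x_{l+1},\ldots,x_N)^{q^l}\Big)^{q-1}.
\]
The lexicographic leading monomial of $\Delta(x_a,\ldots,x_b)$ is $\prod_{i=a}^bx_i^{q^{b-i}}$.
So the exponent of $x_i$ in the leading monomial of $H$ is
\[
(q-1)\Big(\sum_{l=i}^Nq^{l-i}+\sum_{l=1}^{i-1}q^{l+N-i}\Big)=(q-1)[N]=E-1.
\]
Thus $H$ is a form of degree $N(E-1)$ in which $(x_1\cdots x_N)^{E-1}$ occurs.
Its order at any $\Fq$-point is at least
\[
(q-1)\sum_{l=1}^{N-1}\big([l]+q^l[N-1-l]\big)=(q-1)(N-1)[N-1]=(N-1)(q^{N-1}-1).
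\]

Let $d=(m-1)q+D$ and $Q\in X$. By \eqref{ident}, the order of $\Pi^dH$ at $Q$ is at least
\[
dq^{N-1}+(N-1)(q^{N-1}-1)=(m-1)E+N(E-1)+1.
\]
If $e_1+\cdots+e_N$ is at least this large, then $\sum_i\lfloor e_i/E\rfloor\geq m$.
Since $I(Q)$ is generated by $N$ linear forms, it follows that $\Pi^dH=\sum_jA_jB_j^E$ with
$A_j\in R$ and $B_j\in I(Q)^m$.

The monomials $x^\lambda$ with $0\leq\lambda_i<E$ are a basis of $R$ over its subring of $E$-th powers.
Write $\Pi^dH=\sum_\lambda x^\lambda G_\lambda^E$ and $A_j=\sum_\lambda x^\lambda A_{j\lambda}^E$.
Comparing coefficients gives $G_\lambda=\sum_jA_{j\lambda}B_j\in I(Q)^m$.
As $G_\lambda$ does not depend on $Q$, it lies in $I^{(m)}$.

Take $\lambda=(0,E-1,\ldots,E-1)$. Then $G_\lambda$ is a form of degree $d$. It contains $x_0^d$,
because $\Pi^dH$ contains $x_0^{dE}(x_1\cdots x_N)^{E-1}$. Hence $G_\lambda(P)\neq0$.
\end{proof}

We now lower the degree by $\kappa(m)-(N-1)$. This saving is what causes \eqref{Harb} to fail.

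\begin{prop}\label{upper}
For every $m\geq1$ we have $d(m)\leq(m+N-1)q-\kappa(m)$.
\end{prop}

\begin{proof}
Write $m=m_0+h$ with $m_0\equiv1\pmod q$ and $0\leq h<q$, and put $e=\kappa(m)-(N-1)$.
By Lemmas \ref{affine} and \ref{frob} there is an $m_0$-admissible $f$ with
$\nu(f)\leq\nu_0$, where $\nu_0=(q-1)(m_0+N-1)$. Note that $\nu_0\equiv-N\pmod q$.
Let $u=(u_1,\ldots,u_N)$ with $u_i=x_i-x_i^q$, and let $g\in S$ be the coefficient of $z^h$ in
\[
(1+z)^{-1}f(x+zu)\in S[[z]].
\]

We first show that $g$ is $m$-admissible. Clearly $g(0)=(-1)^hf(0)\neq0$.
Let $\mm\subset S$ be the maximal ideal of a nonzero point of $\Fq^N$. The $u_i$ form a basis of
$\mm/\mm^2$, so
\[
f\equiv\sum_{m_0\leq j<m}\phi_j(u)\pmod{\mm^m}
\]
for some forms $\phi_j$ of degree $j$. The substitution $x\mapsto x+zu$ maps $\mm$ into $\mm S[z]$, and it
sends $u_i$ to $(1+z)u_i-z^qu_i^q$. Since $h<q$, we obtain
\[
g\equiv\sum_{m_0\leq j<m}\binom{j-1}{h}\phi_j(u)\pmod{\mm^m}.
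\]
Here $\binom{j-1}{h}\equiv\binom{j-m_0}{h}=0\pmod p$, so $g\in\mm^m$.

Next we bound $\nu(g)$. Let $0\neq v\in\Fq^N$ and write $f(x+tv)=\sum_{i=0}^{\nu_0}t^if_i(x)$.
Since $u(x+tv)=u(x)+(t-t^q)v$, the polynomial $g(x+tv)$ is the coefficient of $z^h$ in
\[
(1+z)^{-1}\sum_{i=0}^{\nu_0}\big(t+z(t-t^q)\big)^if_i(x+zu).
\]
It is therefore an $S$-linear combination of the polynomials
\[
\binom ic\,t^{i-c}(t-t^q)^c,\qquad 0\leq c\leq i\leq\nu_0,\quad c\leq h.
\]
Such a polynomial has degree at most $i+(q-1)c$. Since $e\leq q-1$ by \eqref{kapparange}, this can
exceed $\nu_0+(q-1)h-e$ only if $c=h$ and $i=\nu_0-j$ with $0\leq j<e$. But in that case
\[
\binom ih\equiv\binom{-N-j}{h}=(-1)^h\binom{h+N-1+j}{h}\equiv0\pmod p
\]
by the definition of $\kappa(m)$. Hence $\nu(g)\leq(q-1)(m+N-1)-e$, and Lemma \ref{affine}
gives the result.
\end{proof}

We turn to lower bounds.

\begin{prop}\label{lower}
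Let $b,c\geq0$ be integers satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $m-1=b+qc$;
\item[(b)] $p\nmid\binom{m-1+k}{k}$, where $k=N-1+b+(q+1)c$.
\end{enumerate}
Then $d(m)\geq(m-1)q+D-b-c$.
\end{prop}

\begin{proof}
Put $n=m-1$ and suppose the inequality fails. By Lemma \ref{affine} there is an $m$-admissible $f$ with
$\nu(f)+b+c<(q-1)(n+N)$. In $K[[z]]$ set
\[
T=(1-z)^{-1},\qquad \alpha=zT=T-1,\qquad \beta=z^qT^{q+1}=T^{q+1}-T.
\]
We will prove that
\begin{equation}\label{claim}
\text{the coefficient of $z^n$ in $T^N\alpha^i\beta^j$ is zero whenever $i+j\leq b+c$.}
\end{equation}
This contradicts (a), since in that case $T^N\alpha^b\beta^c$ begins with $z^n$. It also contradicts (b), since
$T^{k+1}=T^N(1+\alpha)^b(1+\alpha+\beta)^c$ and the coefficient of $z^n$ in $T^{k+1}$ is $\binom{n+k}{k}$.

To prove \eqref{claim}, let $A=K[w_1,\ldots,w_N]$ be a polynomial ring in new variables and put
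\[
\Phi=f\cdot x_1^i(w_1x_2-w_2x_1)^j\in A[x_1,\ldots,x_N].
\]
Then $\deg_t\Phi(x+ta)<(q-1)(n+N)$ for all $a\in\Fq^N$.

Put $\tau=t^{q-1}$. For a single variable $y$, let $U=\tau y-y^q$ and $s_l=\sum_{a\in\Fq}(y+ta)^l$.
We have $s_l=0$ for $0\leq l<q-1$ and $s_{q-1}=-\tau$. Each $y+ta$ is a root of $Y^q-\tau Y+U$,
so $s_{l+q}=\tau s_{l+1}-Us_l$. Hence $s_l\in\tau K[\tau,U]$ for all $l$.
Applying this in each variable to the monomials of $\Phi$ gives
\begin{equation}\label{sum}
\sum_{a\in\Fq^N}\Phi(x+ta)=\tau^N\,\Theta(\tau,\ \tau x_1-x_1^q,\ \ldots,\ \tau x_N-x_N^q)
\end{equation}
for some polynomial $\Theta$ with coefficients in $A$. Suppose $\Theta\neq0$ has total degree $\delta$
and top homogeneous part $\Theta_\delta$. The coefficient of $\tau^{N+\delta}$ on the right of \eqref{sum} is then
$\Theta_\delta(1,x_1,\ldots,x_N)$, which is not zero. Comparing degrees in $t$, we conclude that
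either $\Theta=0$ or $\delta<n$.

Now specialize \eqref{sum} in $A[[z]]$. Since $p\nmid q-1$, there is $\rho\in1+zK[[z]]$ with $\rho^{q-1}=1-z$.
Let $\xi_l\in zA[[z]]$ be the solution of $\xi_l=T(zw_l+\xi_l^q)$ obtained by iteration. Then
$(1-z)\xi_l-\xi_l^q=zw_l$, and
\[
\xi_l=\alpha w_l+\beta w_l^q+(\text{terms of higher degree in }w_l).
\]
Setting $t=\rho$ and $x=\xi=(\xi_1,\ldots,\xi_N)$, we get
\[
T^N\sum_{a\in\Fq^N}\Phi(\xi+\rho a)=\Theta(1-z,zw_1,\ldots,zw_N).
\]
The right side has no term in $z^n$. For $a\neq0$, the series $\Phi(\xi+\rho a)$ is divisible by $z^{n+1}$,
because $\xi+\rho a\equiv a\pmod z$ and $f$ has order at least $n+1$ at $a$.
So the coefficient of $z^n$ in $T^N\Phi(\xi)$ is zero. Finally, the part of $T^N\Phi(\xi)$ of
degree $i+(q+1)j$ in $w_1,\ldots,w_N$ is
\[
f(0)\,w_1^i(w_1w_2^q-w_2w_1^q)^j\cdot T^N\alpha^i\beta^j.
\]
Since $f(0)\neq0$, this proves \eqref{claim}.
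\end{proof}

\begin{thm}\label{exact}
We have $d(m)=(m+N-1)q-\kappa(m)$ in each of the following cases:
\begin{enumerate}
\item $m\leq q$;
\item $p\nmid\binom{m+N-2}{N-1}$;
\item $q\geq2N-4$ and $q^2$ divides none of $m,m+1,\ldots,m+N-2$.
\end{enumerate}
In particular $d(1)=D$.
\end{thm}

\begin{proof}
By Proposition \ref{upper} only the lower bound is needed. In view of \eqref{ident}, it suffices
to find $b,c\geq0$ satisfying condition (b) of Proposition \ref{lower} with $b+c\leq\kappa-N+1$,
where $\kappa=\kappa(m)$. In case (1) take $b=\kappa-N+1$ and $c=0$. In case (2) take $b=c=0$.

In case (3) we have $N-1\leq q$. Write $m-1=sq+h$ with $0\leq h<q$.
Suppose first that $h+N-1<q$. Since $p\nmid\binom{q-1}{h}$, we have $\kappa\leq q-1-h$. Hence
$\binom{m-1+\kappa}{\kappa}\equiv\binom{h+\kappa}{\kappa}\not\equiv0\pmod p$, and we may again take
$b=\kappa-N+1$ and $c=0$.

Suppose now that $h+N-1\geq q$. For $N-1\leq k<q$ we have $\binom{h+k}{k}\equiv\binom{h+k-q}{k}=0$,
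so $\kappa=q$. The number $q(s+1)=m+(q-1-h)$ is one of $m,\ldots,m+N-2$, so $q\nmid s+1$.
Thus $\gamma=\gcd(s+1,q)$ is at most $q/2$, and $(s+1)/\gamma$ is prime to $p$. Take
\[
b=q+2-N-\gamma,\qquad c=\gamma-1.
\]
Then $b\geq0$ because $q\geq2N-4$, and $b+c=\kappa-N+1$. Moreover $N-1+b+(q+1)c=q\gamma$, and
\[
\binom{m-1+q\gamma}{q\gamma}\equiv\binom{s+\gamma}{\gamma}\equiv\frac{s+1}{\gamma}\not\equiv0\pmod p
\]
by Lucas' theorem.
\end{proof}

\section{Containments in $\pr N$}\label{contsect}

Let $J=I\cap I(P)$ be the ideal of all $\Fq$-points of $\pr N$. By \cite{MR} (and extension of scalars
to $K$), it is generated by the forms
\[
\theta_{ij}=x_ix_j^q-x_jx_i^q,\qquad 0\leq i<j\leq N.
\]
The form $G=x_0\prod_{i=1}^N(x_0^{q-1}-x_i^{q-1})$ has degree $D$, lies in $I$, and satisfies $G(P)=1$.
Since $d(1)=D$, we have $I=J+(G)$. In particular, $I^r$ is generated in degrees at most $rD$.

For each $Q\in X$ fix a coordinate that does not vanish at $Q$. Setting it equal to 1, we regard
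forms as elements of the local ring $(\mathcal O_Q,\mm_Q)$ of $\pr N$ at $Q$.

\begin{lem}\label{interp}
If $k\geq1$ and $t\geq kD-1$, then the map $R_t\to\prod_{Q\in X}\mathcal O_Q/\mm_Q^k$ is surjective.
\end{lem}

\begin{proof}
Given $Q\in X$, choose coordinates $y_0,\ldots,y_N$ over $\Fq$ in which $Q=[1:0:\cdots:0]$ and
$P=[1:0:\cdots:0:1]$. The form
\[
G_Q=\frac{y_0\prod_{i=1}^N(y_0^{q-1}-y_i^{q-1})}{y_0-y_N}
\]
has degree $D-1$, and $P$ and $Q$ are exactly the $\Fq$-points where it does not vanish.
Forms of degree $t-k(D-1)\geq k-1$ map onto $\mathcal O_Q/\mm_Q^k$. Their products with $G_Q^k$
still do so, and these products map to zero in all other factors.
\end{proof}

Part (2) of the next lemma is known; it follows from the regularity bounds used in
\cite[Section 3]{DHNSST}. The point is the lower threshold in part (1).

\begin{lem}\label{product}
Let $r\geq1$ and let $F\in I^{(r)}$ be a form of degree $t$. Put $I^{(0)}=R$.
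\begin{enumerate}
\item If $F(P)=0$ and $t\geq(r-1)D+q+1$, then $F\in JI^{(r-1)}$.
\item If $t\geq rD$, then $F\in I^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are clear for $r=1$, so let $r\geq2$.

(1) Since $F\in J$, we can write $F=\sum F_{ij}\theta_{ij}$, where $\mathbf F=(F_{ij})$ is a vector of forms
of degree $t'=t-q-1\geq(r-1)D$. We will adjust $\mathbf F$ by syzygies of the $\theta_{ij}$. Let
$\mathbf s_\lambda$ run through the linear syzygies given by
$x_i\theta_{jk}-x_j\theta_{ik}+x_k\theta_{ij}=0$, and let $\mathbf k_\mu$ run through the Koszul syzygies.
The entries of $\mathbf k_\mu$ lie in $J$ and have degree $q+1$.

Fix $Q\in X$, and let $x_l$ be the coordinate chosen for $Q$. By subtracting an $\mathcal O_Q$-linear combination
of the $\mathbf s_\lambda$, we can turn $\mathbf F$ into a vector supported on the $N$ pairs $ij$ that contain $l$.
The corresponding generators are $\pm(x_j^q-x_j)$ for $j\neq l$, and they form a regular sequence generating $\mm_Q$.
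Since $F\in\mm_Q^r$, it is a combination of these $N$ generators with coefficients in $\mm_Q^{r-1}$.
Any two expressions of $F$ in a regular sequence differ by Koszul syzygies. So there are
$a_\lambda^Q,b_\mu^Q\in\mathcal O_Q$ such that all entries of
\[
\mathbf F-\sum a_\lambda^Q\mathbf s_\lambda-\sum b_\mu^Q\mathbf k_\mu
\]
lie in $\mm_Q^{r-1}$. This property depends only on $a^Q_\lambda$ modulo $\mm_Q^{r-1}$ and on
$b^Q_\mu$ modulo $\mm_Q^{r-2}$.

We have $t'-1\geq(r-1)D-1$ and $t'-q-1\geq(r-2)D-1$. By Lemma \ref{interp} there are forms $a_\lambda$ of
degree $t'-1$ and $b_\mu$ of degree $t'-q-1$ having these residues at all $Q\in X$ simultaneously
(for $r=2$ take $b_\mu=0$). The entries of
$\mathbf F-\sum a_\lambda\mathbf s_\lambda-\sum b_\mu\mathbf k_\mu$ then lie in $I^{(r-1)}$, as required.

(2) After subtracting a scalar multiple of $x_0^{t-rD}G^r$, we may assume that $F(P)=0$.
Since $D\geq q+1$, part (1) gives $F=\sum F_{ij}\theta_{ij}$ with forms $F_{ij}\in I^{(r-1)}$ of degree at least
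$(r-1)D$. By induction on $r$, these lie in $I^{r-1}$.
\end{proof}

\begin{thm}\label{criterion}
Let $m,r\geq1$ and $a\geq0$. Then $I^{(m)}\subseteq M^aI^r$ if and only if $d(m)\geq rD+a$.
\end{thm}

\begin{proof}
Since $d(1)=D$, every form in $M^aI^r$ of degree less than $rD+a$ vanishes at $P$. So the inequality
is necessary.

Assume that it holds. By Lemma \ref{frob},
\begin{equation}\label{slack}
(m-1)q\geq(r-1)D+a,
\end{equation}
and in particular $m\geq r$. Let $F\in I^{(m)}$ be a nonzero form of degree $t$.
If $F(P)\neq0$, then $t\geq rD+a$. So $F\in I^r$ by Lemma \ref{product}(2), and
$F\in M^aI^r$ because $I^r$ is generated in degrees at most $rD$.

If $F(P)=0$, then Lemma \ref{initial} and \eqref{slack} give $t\geq mq+1\geq(r-1)D+q+1+a$.
By Lemma \ref{product}(1), $F=\sum F_{ij}\theta_{ij}$ with forms $F_{ij}\in I^{(r-1)}$ of degree at least
$(r-1)D+a$. As before these lie in $M^aI^{r-1}$, and so $F\in M^aI^r$.
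\end{proof}

Theorems \ref{exact} and \ref{criterion} together decide the containment $I^{(m)}\subseteq I^r$, for all $r$,
whenever $m$ falls under one of the cases of Theorem \ref{exact}. In low dimension we can treat every $m$.

\begin{cor}\label{lowdim}
Let $m,r\geq1$.
\begin{enumerate}
\item For $N=2$, we have $I^{(m)}\subseteq I^r$ if and only if $r(2q-1)\leq d(m)$, where
\[
d(m)=(m+1)q-\gcd(m,q).
\]
\item For $N=3$, we have $I^{(m)}\subseteq I^r$ if and only if $r(3q-2)\leq d(m)$, where
\[
d(m)=\begin{cases}
mq&\text{if } q^2\mid m,\\
(m+1)q-1&\text{if } q^2\mid m+1,\\
(m+2)q-\kappa(m)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{criterion} we only have to verify the values of $d(m)$.
If $q^2\mid m$, then in both cases $d(m)=mq$, by Lemma \ref{initial} and the form $\Pi^{m/q^{N-1}}$.

If $N=2$ and $q^2\nmid m$, then Theorem \ref{exact}(3) applies. Here $\kappa(m)$ is the least positive
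exponent occurring in $(1-z)^{-(h+1)}\in K[[z]]$. This is the largest power of $p$ dividing $h+1$,
which equals $\gcd(m,q)$.

If $N=3$, the only case not yet covered by the above or by Theorem \ref{exact}(3) is $q^2\mid m+1$.
Then the form $\Pi^{(m+1)/q^2}/x_0$ shows that $d(m)\leq(m+1)q-1$. The opposite inequality follows from (1)
by restricting forms to the plane $x_3=0$, which contains $P$.
\end{proof}

\section{Classification of the counterexamples}\label{classsect}

We now specialize to $m=Nr-N+1$. One more ingredient is needed, namely a description of
certain runs of binomial coefficients divisible by $p$.

\begin{lem}\label{binomial}
Let $N,r\geq2$, put $n=N(r-1)$, and let $q'$ be the least power of $p$ greater than $n$. Then $p$ divides
$\binom{n+k}{k}$ for all $k$ with $N-1\leq k\leq r(N-1)$ if and only if $Nr-r<q'<Nr$.
\end{lem}

\begin{proof}
The first condition says that $p\mid\binom yn$ for every integer $y$ in the interval
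$Y=[Nr-1,\ n+Nr-r]$. If $Nr-r<q'<Nr$, then $Y\subseteq[q',q'+n-1]$, and so
$\binom yn\equiv\binom{y-q'}{n}=0$ on $Y$.

Conversely, assume that $p\mid\binom yn$ on $Y$, and suppose that $q'\geq Nr$. Since $p\nmid\binom{q'-1}{n}$, we get
$Y\subseteq[n,q'-1]$. Write $n=cq'/p+n'$ with $1\leq c<p$ and $0\leq n'<q'/p$, so that $n'<n/2$.
For $y\in Y$, Lucas' theorem gives
\[
\binom yn\equiv\binom{\lfloor py/q'\rfloor}{c}\binom{y}{n'}\pmod p.
\]
The first factor is prime to $p$ because $c\leq\lfloor py/q'\rfloor<p$. Hence $p\mid\binom y{n'}$ on $Y$.
But $Y$ contains $(N-1)(r-1)+1\geq n/2+1>n'+1$ consecutive integers, and the $n'$-th finite difference
of $\binom y{n'}$ is 1. This contradiction shows that $q'<Nr$.

Finally, $Nr-1<2n<q'+n$ and $\binom{q'+n}{n}\equiv1$. So $Y$ ends before $q'+n$, which means that
$Nr-r<q'$.
\end{proof}

\begin{thm}\label{main}
Let $N,r\geq2$, let $q$ be any prime power, and let $I$ be the ideal of all but one of the $\Fq$-points of $\pr N$.
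\begin{enumerate}
\item We have $I^{(Nr-N+1)}\not\subseteq I^r$ if and only if $q$ has a divisor $q'$ with
\[
Nr-\min\{N,r\}<q'<Nr.
\]
\item We always have $I^{(Nr-N+2)}\subseteq I^r$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $n=N(r-1)$ and $m=n+1$, and note that $n(q-1)+D=rD-(r-1)$.

Suppose first that $n\geq q$. Then $q$ has no divisor in the stated range, so both assertions follow once we show that
$I^{(m)}\subseteq I^r$. Write $n=b+qc$ with $0\leq b<q$ and $c\geq1$. Proposition \ref{lower}(a) gives
\[
d(m)\geq nq+D-b-c=rD-(r-1)+(q-1)c.
\]
Since $(q-2)(c-1)\geq0$, we have
\[
2(r-1)\leq n\leq qc+q-1\leq2(q-1)c+1.
\]
Thus $(q-1)c\geq r-1$ and $d(m)\geq rD$, and Theorem \ref{criterion} gives the containment.

Suppose now that $n<q$. Then $d(m)=Nrq-\kappa(m)$ by Theorem \ref{exact}(1), while $rD=Nrq-r(N-1)$.
By Theorem \ref{criterion}, $I^{(m)}\not\subseteq I^r$ if and only if $\kappa(m)>r(N-1)$.
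By Lemma \ref{binomial}, this holds if and only if the least power $q'$ of $p$ greater than $n=Nr-N$ satisfies
$Nr-r<q'<Nr$. This power divides $q$, and no other power of $p$ can lie strictly between $n$ and $Nr$, because
$Nr\leq2n$. This proves (1).

For (2), apply Proposition \ref{lower}(a) to $m+1$, with $b=n+1$ and $c=0$. Since $r\leq n<q$, we get
\[
d(m+1)\geq(n+1)(q-1)+D=rD+q-r\geq rD,
\]
and Theorem \ref{criterion} applies again.
\end{proof}

\begin{rem}
Families (A) and (B) of the introduction are the instances $q'=Nr-1$ with $N=2$ or $r=2$. In family (C) the
hypothesis $p>(N-1)^2$ is equivalent to $r\geq N$, and Theorem \ref{main} shows that it is necessary.
Failures outside these families include
\begin{itemize}
\item $I^{(7)}\not\subseteq I^3$ in $\pr3$ for $q=8$,
\item $I^{(9)}\not\subseteq I^3$ in $\pr4$ for $q=11$,
\item $I^{(6)}\not\subseteq I^2$ in $\pr5$ for $q=9$.
\end{itemize}
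Every failure persists when $q$ is replaced by a larger power of $p$.
If $N$ is not a power of $p$, then \eqref{Harb} fails for $r=\lceil q/N\rceil$ whenever $q\geq N^2$.
If $N$ is a power of $p$, then \eqref{Harb} holds for all $q$ and $r$, since a power of $p$ greater than
$N(r-1)\geq N$ is a multiple of $N$.
\end{rem}

The refinement proposed in \cite{HaHu} fails far more often.

\begin{thm}\label{refined}
Assume that $N\leq q$ and let $r\geq1$. Then $I^{(Nr-N+1)}\subseteq M^{(r-1)(N-1)}I^r$ if and only if
$p\nmid\binom{Nr-1}{N-1}$.
\end{thm}

\begin{proof}
Put $m=Nr-N+1$. By Theorem \ref{criterion}, the containment is equivalent to $d(m)\geq Nrq-(N-1)$.
Since $N-1<q$, we have $\binom{Nr-1}{N-1}\equiv\binom{h+N-1}{N-1}\pmod p$, with $h$ as in the definition of
$\kappa(m)$. If this residue is nonzero, then $\kappa(m)=N-1$, and $d(m)=Nrq-(N-1)$ by Theorem \ref{exact}(2).
Otherwise $\kappa(m)\geq N$, and $d(m)\leq Nrq-N$ by Proposition \ref{upper}.
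\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba1} S. Ball, \emph{On nuclei and blocking sets in Desarguesian spaces},
J. Combin. Theory Ser. A 85 (1999).

\bibitem{Ba2} S. Ball, \emph{On intersection sets in Desarguesian affine spaces},
European J. Combin. 21 (2000), 441--446.

\bibitem{BS} S. Ball and O. Serra, \emph{Punctured combinatorial Nullstellens\"atze},
Combinatorica 29 (2009), 511--522.

\bibitem{Primer} T. Bauer, S. Di Rocco, B. Harbourne, M. Kapustka, A. Knutsen, W. Syzdek and T. Szemberg,
\emph{A primer on Seshadri constants}, Contemp. Math. 496 (2009), 33--70.

\bibitem{BHM} S. Bisui, T. H. H\`a and D. Mahato, \emph{Stable Harbourne conjecture and expected resurgence},
arXiv:2612.03012.

\bibitem{Bl} A. Blokhuis, \emph{On multiple nuclei and a conjecture of Lunelli and Sce},
Bull. Belg. Math. Soc. Simon Stevin 1 (1994), 349--353.

\bibitem{BCH} C. Bocci, S. Cooper and B. Harbourne, \emph{Containment results for ideals of various
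configurations of points in $\pr N$}, J. Pure Appl. Algebra 218 (2014), 65--75.

\bibitem{Br} A. A. Bruen, \emph{Polynomial multiplicities over finite fields and intersection sets},
J. Combin. Theory Ser. A 60 (1992), 19--33.

\bibitem{DHNSST} M. Dumnicki, B. Harbourne, U. Nagel, A. Seceleanu, T. Szemberg and H. Tutaj-Gasi\'nska,
\emph{Resurgences for ideals of special point configurations in $\pr N$ coming from hyperplane arrangements},
J. Algebra 443 (2015), 383--394; arXiv:1404.4957.

\bibitem{DST} M. Dumnicki, T. Szemberg and H. Tutaj-Gasi\'nska,
\emph{Counterexamples to the $I^{(3)}\subset I^2$ containment}, J. Algebra 393 (2013), 24--29.

\bibitem{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties},
Invent. Math. 144 (2001), 241--252.

\bibitem{HaSi} T. H. H\`a and A. Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of
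points in projective space}, arXiv:2608.16040.

\bibitem{HaHu} B. Harbourne and C. Huneke, \emph{Are symbolic powers highly evolved?},
J. Ramanujan Math. Soc. 28A (2013), 247--266.

\bibitem{HS} B. Harbourne and A. Seceleanu, \emph{Containment counterexamples for ideals of various
configurations of points in $\pr N$}, J. Pure Appl. Algebra 219 (2015), 1062--1072; arXiv:1306.3668.
Numbering refers to the version of June 2013.

\bibitem{HoHu} M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals},
Invent. Math. 147 (2002), 349--369.

\bibitem{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{Me} D. Menezes, \emph{Characteristic drops for high-order vanishing on the hypercube},
arXiv:2609.19009.

\bibitem{MR} D.-J. Mercier and R. Rolland, \emph{Polyn\^omes homog\`enes qui s'annulent sur l'espace projectif
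$\pr m(\Fq)$}, J. Pure Appl. Algebra 124 (1998), 227--240.

\end{thebibliography}

\end{document}
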